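\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hKO}{\widehat{KO}{}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ori}{\mathrm{Ori}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}
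\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Pht}{\mathrm{Ph}_{\mathrm{top}}}
\newcommand{\Phs}{\mathrm{Ph}_{\mathrm{skew}}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title[Differential $KO$-theory via gradations: a short proof]{A short proof of the Gomi--Yamashita theorem on differential $KO$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the groups which Gomi and Yamashita built from gradations and mass terms on Clifford modules are differential extensions of twisted $KO$-theory and $K$-theory. The comparison of their forms with the topological Pontryagin character is reduced to a Gaussian integral on a half-plane and a splitting principle. No universal form on a classifying space has to be computed.
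\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the main theorem of Gomi and Yamashita \cite{GY}: Karoubi's description of $KO$-theory by gradations \cite{Kar}, together with its twisted version \cite{DK}, refines to a differential cohomology theory. The groups and the differential forms are those of \cite{GY}. One argument covers real and complex coefficients, with and without twists, and the models by mass terms follow by a substitution.

A differential extension of a cohomology theory combines classes with closed forms representing their characters, subject to the axioms of Bunke and Schick \cite{BS}. Hopkins and Singer \cite{HS} gave a general homotopy-theoretic construction, and Grady and Sati \cite{GS1,GS2} developed that approach for $KO$-theory and its twists. A later geometric model, due to Berwick-Evans \cite{BE}, uses Clifford modules with superconnections on the members of an open cover. The cocycles of \cite{GY} are global and finite-dimensional. We know of no proof that they satisfy the axioms other than the original one.

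Let $\cA$ be a bundle of simple central graded real $*$-algebras of type $n$ over a manifold $X$, and let $Y\subset X$ be a submanifold. A class in $\hKO_+^{\cA}(X,Y)$ is represented by an $\cA$-module with a connection, two gradations which agree on $Y$, and a differential form. The group comes with a curvature map $R$, a forgetful map $I$ and an action $a$ of forms; see Section \ref{sec_diff}.

\begin{thm}[{Gomi--Yamashita \cite[Sections 4--6]{GY}}]\label{thm_main}
The quadruple $(\hKO_+,R,I,a)$ is a differential extension of twisted $KO$-theory. That is, $R\circ a=d$, the de Rham class of $R(z)$ is $\Pht(I(z))$, and the sequence
\begin{multline*}
KO_+^{\Sigma\cA}(X,Y)\xrightarrow{\Pht}\Omega^{4\Z+n-1}(X,Y;\Ori(\cA))/\im(d)\\
\xrightarrow{\ a\ }\hKO_+^{\cA}(X,Y)\xrightarrow{\ I\ }KO_+^{\cA}(X,Y)\to0
\end{multline*}
is exact. The corresponding statements hold for the untwisted model, for the models $\hKO_-$ by mass terms, and for the complex models $\widehat{K}_\pm$.
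\end{thm}

This is proved as Theorems \ref{thm_plus} and \ref{thm_minus}. A few signs and normalizations in the arXiv version of \cite{GY} need adjusting, and we point them out where they occur.

\subsection{What is simplified}
The main difficulty is to show that a form $\Ph(h)$, attached to a gradation $h$, computes the topological character $\Pht$. We make the following changes to the original argument.
\begin{enumerate}
\item Compatibility with suspension is obtained in \cite[\S7.1]{GY} from power series, Gaussian moments and Wallis integrals. We observe that the two variables of integration are polar coordinates. In Cartesian coordinates the integrand factors, and only $\int_\R e^{-x^2}dx=\sqrt{\pi}$ is needed. This works equally well with twists.
\item Twists are treated in \cite[\S\S2.5, 2.6, 3.4]{GY} by assembling universal classes over classifying spaces. We remove the twist by pulling back to a bundle of lens spaces, which loses no real cohomology.
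\item The remaining case is treated in \cite[\S\S2.3, 7.2]{GY} by a computation on Grassmannians, inside an explicit model of the $KO$-spectrum. We choose a connection that makes $h$ parallel, after which $\Ph(h)$ is an ordinary Chern--Weil form.
\item The sign computations of \cite[\S7.3]{GY} and \cite[\S5.3]{GY} are replaced by one anti-automorphism and by the substitution $h=im$, respectively.
\end{enumerate}
Apart from textbook material, we quote only Karoubi's topological theory (Fact \ref{fact_K}) and four formal properties of $\Pht$ (Fact \ref{fact_P}). Neither says anything about the forms $\Ph(h)$.

\subsection{Earlier ideas used here}
The reduction to type $0$ by suspension and the outline of the exactness argument are already in \cite{GY}. Integrating the character of a superconnection along a ray is due to Quillen \cite{Q}. The factorization in (1) is a case of the multiplicativity of his character form. The closest work we know is that of Paradan and Vergne \cite{PV}, who use a two-parameter integral to prove that his relative character is multiplicative, and who note that this character can also be identified axiomatically. The bundle in (2) is a variant of the Brauer--Severi variety, which is a familiar tool for defining twisted Chern characters in algebraic geometry; see for example \cite{BGJK}. A uniqueness theorem for the twisted complex character was proved by Atiyah and Segal \cite{AS}. The rotation in Section \ref{sec_diff} is the usual device in the construction of the Bott map, and the algebra in Section \ref{sec_mass} comes from the isomorphism $Cl_{p,q}\otimes Cl_{0,2}\simeq Cl_{q,p+2}$; compare \cite{ABS,Kar}.

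\section{Preliminaries}

\subsection{Notations}
\begin{itemize}
\item The ground field is $\K=\R$ or $\C$. We put $(\nu,\lambda)=(4,2\pi)$ over $\R$ and $(\nu,\lambda)=(2,-2\pi i)$ over $\C$. Over $\C$, the symbols $KO$, $\Ph$ and $Cl_{p,q}$ stand for $K$, $\mathrm{Ch}$ and the complex Clifford algebra.
\item Manifolds may have corners. A \emph{pair} $(X,Y)$ is a manifold with a submanifold that is a closed subset, of the homotopy type of a finite CW-pair. For a flat real line bundle $L$, the complex $\Omega^*(X,Y;L)$ consists of the forms whose pullback to $Y$ vanishes. Its cohomology is $H^*(X,Y;L)$. The superscript $\nu\Z+n$ denotes the sum over these degrees.
\item We write $\II=[0,1]\subset S^1=\R/2\Z$, with coordinate $\theta$, and
\[Z=(\partial\II\times X)\cup(\II\times Y).\]
Fibre integration sends $d\theta\wedge\alpha$ to $\int\alpha\,d\theta$. Bundles and connections on a product with $X$ are pulled back from $X$ unless we say otherwise.
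\item The operator $\cR$ multiplies $q$-forms by $r_q$, where $r_{2k}=\lambda^{-k}$ and $r_{2k-1}=\pi^{1/2}\lambda^{-k}$.
\end{itemize}

\subsection{Graded algebras and their modules}
Let $A$ be a simple central graded $*$-algebra, that is, a finite-dimensional $\Z_2$-graded $C^*$-algebra over $\K$ which is central simple in the graded sense. We recall from \cite{W,DK} that $A$ has a \emph{type} $n$, in $\Z_8$ over $\R$ and in $\Z_2$ over $\C$. The type is additive under $\hot$ and changes sign on passing to the graded opposite. The algebra $Cl_{p,q}$, with $p$ generators of square $-1$ and $q$ of square $1$, has type $p-q$. Up to sign there is a unique \emph{volume element}: a unitary $u\in A$ of parity $n$ such that
\[
uc=(-1)^{(n+1)|c|}cu\quad(c\in A),\qquad
u^2=\begin{cases}(-1)^{n(n+1)/2}&\text{over }\R,\\ 1&\text{over }\C.\end{cases}
\]
The algebras of type $0$ are the algebras $\End(V)$ for graded spaces $V$, and there $\pm u$ is the grading operator.

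Throughout, $\cA$ is a smooth bundle of such algebras on $X$, with fibre $A$, and $\Ori(\cA)=\R u$ is its flat line bundle of volume elements. An \emph{$\cA$-module} is an ungraded vector bundle $S$ with an inner product and a $*$-preserving action of $\cA$. For $j\in\Z_2$ put
\[
\cE^j=\{\zeta\in\End(S)\mid \zeta c=(-1)^{j|c|}c\zeta\text{ for all homogeneous }c\in\cA\}.
\]
Then $\cE=\End_\cA(S)=\cE^0\oplus\cE^1$ is a bundle of graded algebras. We take the external direct sum, so that the case $\cA^1=0$, and in particular $\cA=\K$, need not be excluded. A \emph{gradation} is an invertible self-adjoint section of $\cE^1$.

We use two operations on $\cA$. First, let $E\neq0$ be a graded bundle with an inner product and grading operator $\gamma$. We call $E$ \emph{admissible} if $\K=\R$ or $\det E$ is trivial. Letting $c\in\cA$ act by $\gamma^{|c|}\otimes c$ makes $E\otimes S$ a module over $\End(E)\hot\cA$. Every such module arises in this way, and
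\begin{equation}\label{eq_psi}
\psi\colon\End_\cA(S)\to\End_{\End(E)\hot\cA}(E\otimes S),\qquad\psi(\zeta)=\gamma^{|\zeta|}\otimes\zeta,
\end{equation}
is an isomorphism. Second, $\Sigma\cA=\cA\hot Cl_{0,1}$ has type $n-1$; we call its new generator $\beta$. We identify the orientation bundles of these two algebras with $\Ori(\cA)$ by
\begin{equation}\label{eq_ori}
u\mapsto\gamma\hot u,\qquad u\mapsto\kappa u\beta,\qquad\text{where }\kappa=\begin{cases}-1&n\text{ even},\\2\pi/\lambda&n\text{ odd}.\end{cases}
\end{equation}

\subsection{Karoubi's groups}
A \emph{triple} $(S,h_0,h_1)$ on $(X,Y)$ is an $\cA$-module with two continuous gradations that agree on $Y$. It is \emph{elementary} if $h_0$ and $h_1$ are homotopic \emph{rel $Y$}, meaning through gradations that are fixed on $Y$. The quotient of the monoid of isomorphism classes of triples by the elementary ones is $KO_+^\cA(X,Y)$. The definition also applies to topological pairs such as $(\II\times X,Z)$.

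\begin{fact}[{\cite[Chapter III]{Kar}, \cite{DK}}]\label{fact_K}
The $KO_+^\cA$ are abelian groups, with $-[S,h_0,h_1]=[S,h_1,h_0]$. They are homotopy invariant and satisfy excision. Moreover:
\begin{enumerate}
\item The map $\mu_E[S,h_0,h_1]=[E\otimes S,\psi h_0,\psi h_1]$ is an isomorphism from $KO_+^\cA$ to $KO_+^{\End(E)\hot\cA}$.
\item For a gradation $h$ on a $\Sigma\cA$-module put $\widetilde h=\beta\cos\pi\theta+h\sin\pi\theta$. Then $\sigma[S,h_0,h_1]=[S,\widetilde h_0,\widetilde h_1]$ is an isomorphism from $KO_+^{\Sigma\cA}(X,Y)$ to $KO_+^\cA(\II\times X,Z)$.
\item For $\cA=\K$, sending $[W,h_0,h_1]$ to $[W_1^+,W_0^+,\id]$ identifies $KO_+^\K(X,Y)$ with $KO^0(X,Y)$. Here $W_i^+$ is the positive spectral subbundle of $h_i$.
\item For $\cA=X\times A$, the same group is obtained if only constant modules and constant isomorphisms are allowed.
\end{enumerate}
\end{fact}

Excision gives an extension by zero
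\[
j\colon KO_+^\cA(\II\times X,Z)\to KO_+^\cA(S^1\times X,S^1\times Y).
\]

\begin{lem}\label{lem_smooth}
Every class in $KO_+^\cA(X,Y)$ is represented by a smooth triple with $h_0^2=h_1^2=1$. If a smooth triple $(S,h_0,h_1)$ represents zero, there are a smooth module $S'$, a smooth gradation $h'$ on it, and a smooth homotopy rel $Y$ from $h_0\oplus h'$ to $h_1\oplus h'$. For $\cA=X\times A$, the modules produced may be taken constant.
\end{lem}
\begin{proof}
Continuous modules are isomorphic to smooth ones. Gradations form an open subset of a vector bundle. A continuous section of a vector bundle which vanishes on a closed set can be approximated, within any positive continuous bound, by smooth sections vanishing there. For the first claim, apply this to $h_0$ and $h_1-h_0$, and then deform $h_i$ to $h_i|h_i|^{-1}$.

A triple representing zero becomes elementary after adding an elementary triple $(S',h',h'')$. So there is a continuous homotopy $k$ rel $Y$ from $h_0\oplus h'$ to $h_1\oplus h'$. Approximate $h'$, adding the small correction to all of $k$. Then approximate $k-(1-\theta)k_0-\theta k_1$, which vanishes on $Z$. The last claim follows from Fact \ref{fact_K}(4).
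\end{proof}

\subsection{The topological character}
The homomorphism
\[
\Pht\colon KO_+^\cA(X,Y)\to H^{\nu\Z+n}(X,Y;\Ori(\cA))
\]
is induced on twisted cohomology by the Chern--Dold character $KO\to H\R[v,v^{-1}]$; see \cite[\S\S2.4--2.6]{GY}. For a vector bundle with a metric connection, write $\ph(W,\nabla)=\cR\,\Tr\,e^{-\nabla^2}$.

\begin{fact}\label{fact_P}
Under the identifications \eqref{eq_ori}, $\Pht$ has the following properties.
\begin{enumerate}
\item[(P1)] It is natural in $(X,Y,\cA)$.
\item[(P2)] $\Pht\circ\mu_E=\Pht$ for admissible $E$.
\item[(P3)] $\Pht(z)=\int_{S^1}\Pht(j\sigma z)$ for $z\in KO_+^{\Sigma\cA}(X,Y)$, if $\cA$ has type $n\neq1$.
\item[(P4)] For $\cA=\K$ and $u=1$ it is the ordinary character of $KO^0$. Thus it sends $[W_1,W_0,\phi]$ to the class of $\ph(W_1,\nabla_1)-\ph(W_0,\nabla_0)$ whenever $\phi\colon W_1|_Y\simeq W_0|_Y$ preserves the connections.
\end{enumerate}
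\end{fact}

These properties restate the construction. The types $0,-1,\dots,-7$ represent $KO^0,\dots,KO^{-7}$ through $\sigma$, and a map of parametrized spectra is natural and commutes with suspension. This gives (P1) and (P3); by excluding $n=1$ we assume nothing about the Bott class. Property (P2) says that the character is defined over the space classifying twists up to Morita equivalence. Over $\C$ it is normalized by lifting structure groups from $PU(N)$ to $SU(N)$, which explains the condition on $\det E$. Property (P4) is the relative Chern--Weil formula. Our proof constructs a transformation with these four properties and shows that it is the only one, so they may also be taken as the definition of $\Pht$.

\begin{rem}\label{rem_sign}
The identification of $KO_+^A$ with $KO^n$ changes sign with $u$. Our choices, namely $\kappa$ and the use of positive subbundles, differ from those printed in \cite{GY} by $u\mapsto-u$ in some types. Over $\C$, writing $e^{-\nabla^2}$ rather than $e^{\nabla^2}$ in $\ph$ amounts to a choice of sign of the Bott element; over $\R$ it makes no difference. These choices affect neither the groups nor the forms.
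\end{rem}

\section{Characteristic forms of gradations}\label{sec_forms}

\subsection{Traces and connections}
Put $\rho_A=(\dim_\K A)^{-1/2}$ for even $n$ and $\rho_A=(\frac12\dim_\K A)^{-1/2}$ for odd $n$. For homogeneous $\zeta\in\cE$ define
\[
\Tr_u(\zeta)=\begin{cases}\rho_A\Tr_S(u\zeta)&\text{if }|\zeta|\equiv n+1\pmod2,\\0&\text{otherwise.}\end{cases}
\]
This is a supertrace. Indeed $\Tr_S(u\zeta\zeta')=(-1)^{n|\zeta|}\Tr_S(u\zeta'\zeta)$, and $n|\zeta|\equiv|\zeta||\zeta'|$ when $|\zeta|+|\zeta'|\equiv n+1$. We give $\Omega^*(X;\cE)$ the graded tensor product structure and set $\Tr_u(\omega\zeta)=\omega\Tr_u(\zeta)$. This extension also vanishes on supercommutators. The map $\Tr_\cA=\Tr_u(\cdot)\,u$ is independent of the sign of $u$.

Let $\mathfrak g\subset A^0$ consist of the skew-adjoint elements whose left multiplication on $A$ has trace zero. Derivations of $A$ are inner, and its even central elements are scalars. Hence every even $*$-derivation is $\ad\,C$ for a unique $C\in\mathfrak g$. The trace condition is automatic over $\R$. Over $\C$ it is needed for uniqueness, although \cite{GY} does not impose it.

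Consider pairs $(\nabla^\cA,\nabla)$, where $\nabla^\cA$ is a connection on the graded $*$-algebra bundle $\cA$ and $\nabla$ is a metric connection on $S$ with $[\nabla,c]=\nabla^\cA c$ for all sections $c$ of $\cA$. In local trivializations,
\[
\nabla^\cA=d+\ad\,C,\qquad\nabla=d+C+B,
\]
where $C$ is a one-form with values in $\mathfrak g$, and $B$ is one with skew-adjoint values in $\cE^0$. We identify $(\nabla^\cA,\nabla)$ with $(\nabla^\cA+\ad\,C',\nabla+C')$ for every one-form $C'$ with values in the bundle of $\mathfrak g$'s, and call the result a \emph{connection on $S$}. In \cite[\S4.2]{GY} this identification appears as a relation in the differential group. It allows us to choose $\nabla^\cA$ freely, for instance when taking direct sums. Connections exist by a partition of unity, and they form an affine space.

A connection determines a covariant derivative $D$ on $\cE$. It also determines the \emph{twisting curvature} $F$, which is $\nabla^2$ minus the $\mathfrak g$-valued curvature of $\nabla^\cA$ (compare \cite{BGV}). Since $\mathfrak g$ commutes with $\cE$, we have locally
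\[
D=d+\ad\,B,\qquad F=dB+B^2.
\]

\subsection{The forms}
For a smooth section $\xi$ of $\cE^1$, the twisting curvature of the superconnection $\nabla+\xi$ is the even element
\[
F_\xi=F+D\xi+\xi^2\in\Omega^*(X;\cE).
\]

\begin{defn}[$\Ph$ and $\CS$ {\cite[\S3.4]{GY}}]\label{def_forms}
Put $\ch(\xi)=\Tr_\cA\,e^{-F_\xi}$. For a smooth gradation $h$ on $X$ and a smooth gradation $k$ on $\II\times X$, put
\[
\Ph(h)=-\pi^{-1/2}\,\cR\int_{(0,\infty)}\ch(th),\qquad\CS(k)=\int_\II\Ph(k).
\]
Here $th$ is regarded as a section on $(0,\infty)_t\times X$.
\end{defn}

These forms are compatible with pullbacks and additive under direct sums.

\begin{lem}\label{lem_d}
The integral defining $\Ph(h)$ converges to a smooth form. In each degree, $d\Ph(h)$ is a constant multiple of $\ch(0)=\Tr_\cA\,e^{-F}$, independently of $h$. Moreover,
\[
d\CS(k)=\Ph(k_1)-\Ph(k_0),
\]
and $\CS(k)$ vanishes on $Y$ if $k$ is a homotopy rel $Y$.
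\end{lem}
\begin{proof}
Locally $F_\xi=d\Xi+\Xi^2$ with $\Xi=B+\xi$ odd. Hence $dF_\xi=F_\xi\Xi-\Xi F_\xi$, and so $de^{-F_\xi}=e^{-F_\xi}\Xi-\Xi e^{-F_\xi}$. This is a supercommutator, so $\ch(\xi)$ is closed.

We have $F_{th}=t^2h^2+(F+dt\,h+tDh)$, and the bracket has positive form degree. Duhamel's expansion of $e^{-F_{th}}$ about $e^{-t^2h^2}$ is therefore finite. On a compact subset of $X$ it bounds $e^{-F_{th}}$ and each of its derivatives by a polynomial in $t$ times $e^{-\varepsilon t^2}$, for some $\varepsilon>0$. So the integral converges, and Stokes' formula gives $d\int_{(0,\infty)}\ch(th)=-\ch(0)$.

In particular $d\Ph(k)$ is pulled back from $X$, so its integral over $\II$ vanishes. Stokes' formula on $\II$ now gives $d\CS(k)$. If $k$ is a homotopy rel $Y$, then the restriction of $\Ph(k)$ to $\II\times Y$ is pulled back from $Y$, which gives the last claim.
\end{proof}

\begin{prop}\label{prop_deg}
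For self-adjoint $\xi$, the form $\ch(\xi)$ is concentrated in degrees $\nu\Z+n+1$. The form $\Ph(h)$ is real, so it lies in $\Omega^{\nu\Z+n}(X;\Ori(\cA))$.
\end{prop}
We prove this in Subsection \ref{sub_deg}.

\subsection{Properties of the forms}
\begin{prop}\label{prop_Theta}
The formula
\[
\Theta[S,h_0,h_1]=[\Ph(h_1)-\Ph(h_0)],
\]
applied to a smooth triple with any connection, defines a homomorphism $\Theta\colon KO_+^\cA(X,Y)\to H^{\nu\Z+n}(X,Y;\Ori(\cA))$. It satisfies \textup{(P1)} and \textup{(P2)}.
\end{prop}
\begin{proof}
The difference is closed by Lemma \ref{lem_d}, and it vanishes on $Y$. Two connections are the ends of a connection on $\II\times X$. That connection gives a closed form on $(\II\times X,\II\times Y)$, so the class is independent of the connection. The class is additive, and by Lemmas \ref{lem_smooth} and \ref{lem_d} it vanishes on triples representing zero. Thus $\Theta$ is well defined, and (P1) is clear.

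For (P2), give $E$ a metric connection preserving the grading and, over $\C$, a trivialization of $\det E$. In suitable frames its connection form is even, skew-adjoint and traceless. The tensor product connection on $E\otimes S$ therefore has $B$-part $\psi(B)$, so the isomorphism \eqref{eq_psi} preserves $D$ and $F$. It also preserves the trace: $\gamma\hot u$ acts as $\gamma^{n+1}\otimes u$, and for $|\zeta|\equiv n+1$ we have
\[
\Tr_{\gamma\hot u}(\psi\zeta)=\frac{\rho_A}{\operatorname{rk}E}\,\Tr_{E\otimes S}(1\otimes u\zeta)=\Tr_u(\zeta).
\]
Hence $\Ph(\psi h)=\Ph(h)$.
\end{proof}

The next lemma computes $\Theta$ on classes over $(\II\times X,Z)$.

\begin{lem}\label{lem_circle}
Let $S$ be a module with connection on $X$, and let $k,k'$ be smooth gradations on $\II\times X$ that agree on $Z$. Then
\[
\int_{S^1}\Theta(j[S,k,k'])=[\CS(k')-\CS(k)].
\]
\end{lem}
\begin{proof}
Reparametrize $\II$ so that $k$ and $k'$ are independent of $\theta$ near both ends. This changes neither side. Extend both to $S^1\times X$ by the formula $k_{2-\theta}$ for $\theta\in[1,2]$. The resulting smooth triple represents $j[S,k,k']$, and its two forms cancel over $[1,2]$.
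\end{proof}

A connection on a $\Sigma\cA$-module can be represented by a pair whose first member is induced from $\cA$. It is then also a connection on the underlying $\cA$-module, with the same $F$ and with $D\beta=0$.

\begin{prop}\label{prop_susp}
For every smooth gradation $h$ on a $\Sigma\cA$-module with such a connection, $\CS(\widetilde h)=\Ph(h)$.
\end{prop}
We prove this in Subsection \ref{sub_susp}. Together with Lemma \ref{lem_circle}, it shows that $\Theta$ satisfies (P3) in all types:
\begin{equation}\label{eq_P3}
\Theta(z)=\int_{S^1}\Theta(j\sigma z),\qquad z\in KO_+^{\Sigma\cA}(X,Y).
\end{equation}

\begin{thm}\label{thm_compare}
We have $\Theta=\Pht$ for all $(X,Y,\cA)$.
\end{thm}
We prove this in Subsection \ref{sub_compare}.

\section{The differential groups \texorpdfstring{$\hKO_+$}{KO+}}\label{sec_diff}

\begin{defn}[$\hKO_+^\cA$ {\cite[Section 4]{GY}}]\label{def_hat}
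A \emph{cocycle} $(S,\nabla,h_0,h_1,\eta)$ consists of a smooth triple on $(X,Y)$, a connection on $S$, and
\[
\eta\in\Omega^{\nu\Z+n-1}(X,Y;\Ori(\cA))/\im(d).
\]
Isomorphisms of cocycles preserve all these data. A cocycle is \emph{elementary} if $\eta=\CS(k)$ for a smooth homotopy $k$ rel $Y$ from $h_0$ to $h_1$. We define $\hKO_+^\cA(X,Y)$ as the monoid of isomorphism classes of cocycles under direct sum, modulo the elementary ones.

The \emph{untwisted model} $\hKO_+^A(X,Y)$ is defined in the same way for $\cA=X\times A$, allowing only constant modules with $\nabla=d$.
\end{defn}

These monoids are functorial under pullback, and they are groups. Indeed, rotating the two summands of $S\oplus S$ gives a homotopy $k$ rel $Y$ from $h_0\oplus h_1$ to $h_1\oplus h_0$. So $[S,\nabla,h_1,h_0,\CS(k)-\eta]$ is inverse to $[S,\nabla,h_0,h_1,\eta]$.

\begin{defn}[Structure maps]\label{def_maps}
We put
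\begin{align*}
R[S,\nabla,h_0,h_1,\eta]&=\Ph(h_1)-\Ph(h_0)-d\eta,\\
I[S,\nabla,h_0,h_1,\eta]&=[S,h_0,h_1],\\
a(\eta)&=[0,0,0,0,-\eta].
\end{align*}
\end{defn}

By Lemma \ref{lem_d}, $R$ is well defined and takes values in closed relative forms. This forces the sign of $d\eta$, which is the one in the introduction of \cite{GY}; Section 4 there prints the opposite sign in both $R$ and $a$.

\begin{thm}\label{thm_plus}
Over both $\R$ and $\C$, and for both models of Definition \ref{def_hat}, the following hold.
\begin{enumerate}
\item $R\circ a=d$.
\item The de Rham class of $R(z)$ is $\Pht(I(z))$ for every $z$.
\item The sequence in Theorem \ref{thm_main}, with $4\Z$ replaced by $\nu\Z$, is exact.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) is immediate, and (2) is Theorem \ref{thm_compare}. For (3), Lemma \ref{lem_smooth} shows that $I$ is surjective, and clearly $I\circ a=0$.

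Suppose that $z=[S,\nabla,h_0,h_1,\eta]$ has $I(z)=0$. Take $S'$, $h'$ and a homotopy $k$ from Lemma \ref{lem_smooth}, and choose a connection $\nabla'$ on $S'$. Adding the elementary cocycle $(S',\nabla',h',h',0)$ to $z$ shows that $z=a(\CS(k)-\eta)$.

It remains to prove that $\ker a$ is the image of $\Theta$. Suppose that $a(\eta)=0$. Then adding $(0,0,0,0,-\eta)$ to some elementary cocycle gives another elementary cocycle. So $\eta=\CS(k')-\CS(k)$ modulo exact forms, for two homotopies $k,k'$ rel $Y$ with the same ends, on the same module with connection. By Fact \ref{fact_K}(2), $[S,k,k']=\sigma z$ for some $z$. Lemma \ref{lem_circle} and \eqref{eq_P3} give $\eta=\Theta(z)$.

Conversely, let $z=[S,h_0,h_1]\in KO_+^{\Sigma\cA}(X,Y)$ be represented by a smooth triple with $h_0^2=1$. The operator $h_0\beta$ commutes with $\cA$, is skew-adjoint, has square $-1$ and anticommutes with $\beta$. Therefore $g=\exp(\pi\theta h_0\beta/2)$ is an automorphism of the $\cA$-module $S$ over $\II\times X$, and
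\[
g\beta g^{-1}=g^2\beta=\widetilde h_0 .
\]
Thus $\sigma z=[S,\beta,k]$ with $k=g^{-1}\widetilde h_1g$. On $Z$ we have $\widetilde h_1=\widetilde h_0$, so $k$ is a homotopy rel $Y$ from $\beta$ to itself. Choose a connection $\nabla$. By \eqref{eq_P3} and Lemma \ref{lem_circle}, $\Theta(z)=[\CS(k)]$. Both $(S,\nabla,\beta,\beta,\CS(k))$ and $(S,\nabla,\beta,\beta,0)$ are elementary, so $a(\Theta(z))=0$.

For the untwisted model, Lemma \ref{lem_smooth} allows us to take all modules constant, and we choose all connections to be $d$.
\end{proof}

\section{The models by mass terms}\label{sec_mass}

A \emph{mass term} is an invertible skew-adjoint section $m$ of $\cE^1$. Let $i^{\deg}$ denote the algebra automorphism that multiplies $p$-forms by $i^p$.

\begin{defn}[$\hKO_-^\cA$ {\cite[Sections 5, 6]{GY}}]
Put
\[
\Phs(m)=-\pi^{-1/2}\,\cR\int_{(0,\infty)}\epsilon\,\Tr_\cA\,e^{F_{tm}},
\]
where $\epsilon=1$ over $\R$ and $\epsilon=(i^{\deg})^{-1}$ over $\C$. The groups $KO_-^\cA$, $\hKO_-^\cA$ and $\hKO_-^A$ and their structure maps are defined as before, with gradations replaced by mass terms, $\Ph$ by $\Phs$, and $n$ by $n'=-n-2$.
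\end{defn}

Over $\C$, the factor $\epsilon$ stands outside the integral in \cite{GY}. It must stand inside for the form to be real.

\begin{prop}\label{prop_mass}
There is a bundle $\cB$ of type $n'$, natural in $\cA$ and with $\Ori(\cB)\simeq\Ori(\cA)$, such that $\cA$-modules with connection are equivalent to $\cB$-modules with connection. Under this equivalence, $m\mapsto im$ is a bijection from mass terms to gradations, and $\Phs(m)=\Ph(im)$.
\end{prop}
\begin{proof}
We have $-F_{i\xi}=-F-iD\xi+\xi^2$, and hence $F_\xi=i^{\deg}(-F_{i\xi})$. Consequently
\begin{equation}\label{eq_wick}
\Tr_u\,e^{F_{tm}}=i^{\deg}\,\Tr_u\,e^{-F_{itm}},
\end{equation}
where over $\R$ we extend $\Tr_u$ complex linearly. Over $\C$, this proves the proposition with $\cB=\cA$.

Over $\R$, let $\End_\R(\C)\simeq Cl_{0,2}$ be graded so that linear maps are even and antilinear maps are odd. Let $\cB=\cA\otimes\End_\R(\C)$ be the \emph{ordinary} tensor product, with the total grading. Then $\cB=(\cA^0\oplus i\cA^1)\hot Cl_{0,2}$. The involution $*$ identifies the first factor with the graded opposite of $\cA$, so $\cB$ has type $n'$. The element $u'=i^{-n-1}u$ is a volume element of $\cB$, and we identify the orientation bundles by $u\mapsto u'$.

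The $\cB$-modules are exactly the complexifications $S\otimes\C$ of $\cA$-modules. The even and odd parts of $\End_\cB(S\otimes\C)$ are $\cE^0$ and $i\cE^1$. So connections correspond, with the same $D$ and $F$, and the gradations are the operators $im$.

We have $\rho_B=\rho_A/2$ for the fibre $B$ of $\cB$, and the real trace on $S\otimes\C$ is twice the real part of the complex trace. For $\zeta\in\End_\cB(S\otimes\C)$ of parity $n+1$, the operator $u'\zeta$ is real. Hence $\Tr_{u'}=i^{-n-1}\Tr_u$, and the right side of \eqref{eq_wick} equals $i^{n+1}i^{\deg}\Tr_{u'}e^{-F_{itm}}$. By Proposition \ref{prop_deg}, only degrees congruent to $n'+1=-n-1$ modulo $4$ occur here. The powers of $i$ therefore cancel.
\end{proof}

In particular $KO_-^\cA\simeq KO_+^\cB$. Up to the sign discussed in Remark \ref{rem_sign}, this is the isomorphism by which \cite[\S5.2]{GY} identifies $KO_-$ with twisted $KO$-theory, and it defines the character on $KO_-$. The equivalence of Proposition \ref{prop_mass} preserves sums, homotopies and constant modules. So it identifies $\hKO_-^\cA$ with $\hKO_+^\cB$, compatibly with $R$, $I$ and $a$, and likewise for the untwisted models. Theorem \ref{thm_plus} now gives the following.

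\begin{thm}\label{thm_minus}
Over both $\R$ and $\C$, twisted or untwisted, $(\hKO_-,R,I,a)$ is a differential extension of $KO_-$. In the untwisted case it extends $KO^{-n-2}$.
\end{thm}

\section{The remaining proofs}

\subsection{The proof of Proposition \ref{prop_deg}}\label{sub_deg}
The algebra $\Omega^*(X;\cE)$ has a conjugate-linear anti-automorphism $\dagger$ which equals $*$ on $\cE$ and $-1$ on real one-forms. For a real $p$-form $\omega$ and $|\zeta|\equiv p\pmod 2$, it is given by
\[
(\omega\zeta)^\dagger=(-1)^{p(p-1)/2}\,\omega\zeta^*.
\]
The coefficients of $\xi^2$ and $D\xi$ are self-adjoint, and those of $F$ are skew-adjoint. So $\dagger$ fixes $F_\xi$, and hence it fixes $e^{-F_\xi}$. Each coefficient $\zeta$ of $e^{-F_\xi}$ in degree $p$ thus has parity $p$ and satisfies $\zeta^*=(-1)^{p(p-1)/2}\zeta$. Its trace $\Tr_u(\zeta)$ vanishes unless $p\equiv n+1\pmod2$. Since $u^*=u^2u$, where $u^2=\pm1$, we also have
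\[
\overline{\Tr_u(\zeta)}=(-1)^{p(p-1)/2}\,u^2\,\Tr_u(\zeta).
\]
Over $\R$, a nonzero trace therefore requires $p(p-1)/2\equiv(n+1)n/2\pmod2$. Together with the parity condition, this means $p\equiv n+1\pmod4$. Over $\C$, the components of degrees $2k$ and $2k+1$ are $i^k$ times real forms. After integration in $t$ they have degrees $2k-1$ and $2k$, and the factor $\lambda^{-k}$ in $\cR$ makes them real. \qed

\subsection{The proof of Proposition \ref{prop_susp}}\label{sub_susp}
The form $\CS(\widetilde h)$ is obtained by integrating $\ch(t\widetilde h)$ over $t>0$ and $0<\theta<1$. The substitution $x=t\cos\pi\theta$, $y=t\sin\pi\theta$ maps this region onto the half-plane $y>0$ and preserves the orientation. It gives $t\widetilde h=x\beta+yh$. Since $\beta$ is parallel and supercommutes with $\End_{\Sigma\cA}(S)$, we obtain a sum of three commuting terms,
\[
F_{x\beta+yh}=x^2+dx\,\beta+F_{yh}.
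\]
Therefore
\[
e^{-F_{x\beta+yh}}=e^{-x^2}(1-dx\,\beta)\,e^{-F_{yh}},
\]
which is absolutely integrable over the half-plane. Integration in $x$ gives
\[
\int_\R\Tr_u\,e^{-F_{x\beta+yh}}=-\sqrt\pi\,\Tr_u(\beta e^{-F_{yh}})=\tau\,\Tr_{\kappa u\beta}\,e^{-F_{yh}},
\qquad\tau=\frac{(-1)^{n+1}\sqrt\pi\,\rho_A}{\kappa\,\rho_{\Sigma A}}.
\]
In the second equality only forms of parity $n$ contribute, and moving $\beta$ past them produces the sign $(-1)^n$.

The ratio $\rho_A/\rho_{\Sigma A}$ is $1$ for even $n$ and $2$ for odd $n$. So $\tau=\sqrt\pi$ for even $n$, and $\tau=\lambda/\sqrt\pi$ for odd $n$. In both cases $r_q\tau=r_{q-1}$ for all $q\equiv n\pmod2$. Integrating in $y$ and multiplying by $-\pi^{-1/2}r_q$ shows that $\CS(\widetilde h)$ and $\Ph(h)$ agree in degree $q-1$. \qed

\subsection{The proof of Theorem \ref{thm_compare}}\label{sub_compare}
We already know that $\Theta$ satisfies (P1)--(P3). We first check (P4).

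\begin{lem}\label{lem_base}
For $\cA=\K$ we have $\Theta=\Pht$.
\end{lem}
\begin{proof}
Let $h$ be a gradation on $W$ with $h^2=1$, and let $\nabla$ be a connection for which $h$ is parallel. Then $F_{th}=t^2+dt\,h+F$ is a sum of commuting terms, so $e^{-F_{th}}=e^{-t^2}(1-dt\,h)e^{-F}$. Hence
\begin{equation}\label{eq_parallel}
\Ph(h;\nabla)=\tfrac12\,\cR\,\Tr(he^{-F})=\ph(W^+,\nabla)-\tfrac12\,\ph(W,\nabla).
\end{equation}

Now take a smooth triple $(W,h_0,h_1)$ with $h_i^2=1$. Choose $\nabla_0$ so that $h_0$ is parallel. Let $\nabla_1$ be the sum of the compressions of $\nabla_0$ to the two eigenbundles of $h_1$. Then $h_1$ is parallel for $\nabla_1$, and the two connections agree over $Y$.

In type $0$ we have $\ch(0)=0$, because the trace vanishes on $\cE^0$. So $\Ph$ is closed for every connection, by Lemma \ref{lem_d}. Apply this to $h_1$ and the connection $(1-\theta)\nabla_0+\theta\nabla_1$ on $\II\times X$. Integration over $\II$ shows that $\Ph(h_1;\nabla_1)-\Ph(h_1;\nabla_0)$ is the differential of a form vanishing on $Y$. By \eqref{eq_parallel} and (P4) for $\Pht$,
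\begin{align*}
\Theta[W,h_0,h_1]&=[\Ph(h_1;\nabla_1)-\Ph(h_0;\nabla_0)]\\
&=\Pht[W_1^+,W_0^+,\id]-\tfrac12\,\Pht[W,W,\id].
\end{align*}
The class $[W,W,\id]$ is zero, which proves the lemma.
\end{proof}

The following splitting principle reduces type $0$ to this case.

\begin{lem}\label{lem_split}
Let $\cA$ have type $0$. There is a smooth fibre bundle $f\colon X'\to X$ with compact fibre such that $f^*\cA\simeq\End(E)$ for an admissible $E$, and such that $f^*$ is injective on $H^*(X,Y;\Ori(\cA))$.
\end{lem}
\begin{proof}
Pullback to the double cover formed by the volume elements is injective, by averaging. So we may assume that $\cA$ has a global volume element $u$.

Forget the grading. The fibre of $\cA$ is then $M_N(\K)$, with group of $*$-automorphisms $G/\Gamma$. Here $G=O(N)$ over $\R$, $G=SU(N)$ over $\C$, and $\Gamma$ is the finite group of scalars in $G$. Let $P\to X$ be the principal $G/\Gamma$-bundle of $\cA$. Let $\mathbb S$ be the unit sphere of $(\K^N)^{\oplus M}$, with $M$ so large that $\dim\mathbb S>\dim X$. Since $\Gamma$ acts freely on $\mathbb S$, the group $G$ acts freely on $P\times\mathbb S$. Put
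\[
X'=(P\times\mathbb S)/G,\qquad E=(P\times\mathbb S)\times_G\K^N.
\]
Then $f^*\cA=\End(E)$, and over $\C$ the bundle $\det E$ is trivial. The involution $u$ grades $E$, and this induces the given grading of $f^*\cA$.

The fibre of $f$ is $\mathbb S/\Gamma$. It has the real cohomology of a point in degrees below $\dim\mathbb S$. By the Serre spectral sequence of the pair, $f^*$ is injective in those degrees. In the other degrees $H^*(X,Y;\R)$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_compare}]
The difference $\Delta=\Theta-\Pht$ satisfies (P1)--(P3), by Fact \ref{fact_P}, Proposition \ref{prop_Theta} and \eqref{eq_P3}. It vanishes for $\cA=\K$ by Lemma \ref{lem_base}. By (P2) and Fact \ref{fact_K}(1), it vanishes for $\cA=\End(E)$ with $E$ admissible. By (P1) and Lemma \ref{lem_split}, applied to the pair $(X',f^{-1}Y)$, it vanishes for every bundle of type $0$.

Suppose that $\Delta$ vanishes for all pairs and all bundles of some type $n\neq1$, and let $\cA$ have type $n-1$. The bundle $\cA'=\cA\hot Cl_{1,0}$ has type $n$. Since $Cl_{1,1}\simeq\End(\K^{1|1})$, we have
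\[
\Sigma\cA'\simeq\End(\K^{1|1})\hot\cA.
\]
By (P3) and the hypothesis on $(S^1\times X,S^1\times Y)$, the map $\Delta$ vanishes for $\Sigma\cA'$. By (P1) and (P2), it vanishes for $\cA$. Starting from type $0$, this reaches every type in at most seven steps over $\R$ and one step over $\C$.
\end{proof}

\end{document}
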